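# Sharp entropy gaps and the order type of the entropy spectrum of a hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the main results of Basmajian and Parlier on the entropy spectrum. A compact hyperbolic surface with geodesic boundary and width $W$ has entropy less than $1-\frac{4\sqrt3}{\pi^2}e^{-W}$, whatever its topology and boundary length. A closed surface of genus $g$ and systole at least $\varepsilon\le1$ has entropy gap greater than $\varepsilon/(24g^2)$. Both constants are optimal. The entropy spectrum in genus $g$ has order type exactly $\omega^{2g-2}$. We also find the asymptotic number of non-filling geodesics, and extend the well-ordering theorem to subgroups of bounded rank in dimensions 2 and 3.

## 1. Introduction

Surfaces are connected and orientable. A *bordered surface* $Y$ is a compact hyperbolic surface with nonempty geodesic boundary. Write $B$ for its total boundary length and $W=\max_p d(p,\partial Y)$ for its *width*. Let $N_Y(L)$ count its unoriented primitive closed geodesics of length at most $L$. Its *entropy* is $h_Y=\lim L^{-1}\log N_Y(L)$.

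Throughout, $X$ is a closed hyperbolic surface of genus $g$. A *subsurface* of $X$ is a component of the complement of a possibly empty union of disjoint simple closed geodesics. It is an open set, and its invariants are those of its metric completion. The *entropy spectrum* $\mathcal E(X)$ is the multiset of entropies of subsurfaces. Let $h_*(X)$ be the supremum of the entropies of proper subsurfaces. Let $N^{\rm nf}_X(L)$ count the non-filling primitive closed geodesics of length at most $L$.

### Previous results

Basmajian and Parlier [BP, Theorems 1.1, 1.3, 1.5] prove the following.

1. $N_Y(L)\le Ce^{\lambda L}$, where $C$ and $\lambda<1$ depend on $B$ and $W$. Their explicit estimate is
$$1-\lambda>\frac{e^{-3W}}{16\cosh^3(2W)\,(B+2W)^3}.$$
2. If $\operatorname{sys}X\ge\varepsilon$, then $N_X^{\rm nf}(L)\le Ae^{aL}$, with non-explicit $A(g,\varepsilon)$ and $a(g,\varepsilon)<1$. Hence $h_*(X)\le a$.
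3. $\mathcal E(X)$ is reverse well-ordered with finite multiplicities. Its positive accumulation points are the entropies of subsurfaces whose complement contains a non-peripheral simple closed curve.

Lenzhen and Souto [LS] had earlier bounded $h_*(X)$ using the bottom of the Laplace spectrum. For fixed topology, the bottom of the spectrum is known up to multiplicative constants [DPRS], and small eigenvalues are known asymptotically under pinching [Bur]. For the first eigenvalue of a closed surface, Wu and Xue [WX] obtained the optimal order $g^{-2}$, up to a constant factor.

Kwon [Kw] showed that critical exponents of free actions of fixed rank on a biregular tree have finite multiplicities and accumulate only at values of lower rank. Without a bound on the rank, exponents of finitely generated subgroups can be dense [CLWY].

### New results

**Theorem A.** *Every bordered surface $Y$ of width $W$ satisfies*
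$$h_Y<\sigma(W):=1-\frac{4\sqrt3}{\pi^2}\,e^{-W},\qquad N_Y(L)\le1500\,|\chi(Y)|\,e^{\sigma(W)L}\quad(L\ge0).$$
*The constant is optimal: in every topological type, $\inf_Y(1-h_Y)e^{W}=4\sqrt3/\pi^2$.*

So a gap of order $e^{-9W}(B+2W)^{-3}$ is replaced by the optimal multiple of $e^{-W}$, and $B$ disappears from the exponent. Since $|\chi(Y)|\le\frac{\sqrt3}{12}B\sinh W$ by Lemma 5 below, Theorem A contains statement 1.

**Theorem B.** *Let $0<\varepsilon\le1$ and $\operatorname{sys}X\ge\varepsilon$.*

1. *$1-h_*(X)>\dfrac{\varepsilon}{24g^2}$, and $24$ cannot be replaced by a smaller absolute constant.*
2. *$N_X^{\rm nf}(L)\le A(g,\varepsilon)\,e^{(1-\varepsilon/(24g^2))L}$.*
3. *If $m_*$ is the multiplicity of $h_*=h_*(X)$ in $\mathcal E(X)$, then*
$$N_X^{\rm nf}(L)\sim m_*\frac{e^{h_*L}}{2h_*L}\qquad(L\to\infty).$$

For a subsurface $Z$, put $c(Z)=|\chi(Z)|$ if $Z$ has positive genus, and $c(Z)=|\chi(Z)|-1$ if $Z$ is planar. The *depth* of a subsurface $Y$ is $\operatorname{dep}Y=\sum_Zc(Z)$, summed over the components of $X\setminus\overline Y$. Derived sets are taken in $(0,\infty)$ unless stated otherwise.

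**Theorem C.** *Listed in decreasing order with multiplicity, $\mathcal E(X)$ is well-ordered of type exactly $\omega^{2g-2}$. For every $k\ge0$, its $k$-th derived set is $\{h_Y:\operatorname{dep}Y\ge k\}$. In particular, the unmarked entropy spectrum determines the genus.*

The description of accumulation points in [BP] is the case $k=1$. The last theorem removes the assumption that subsurfaces are embedded, and also holds in dimension 3.

**Theorem D.** *Let $\Gamma\backslash\mathbb H^m$ be a closed orientable hyperbolic manifold, with $m\in\{2,3\}$. Let $\Delta_r$ be the multiset of critical exponents of the conjugacy classes of non-elementary, infinite-index, convex cocompact subgroups of $\Gamma$ of rank at most $r$. For $r\ge2$, the multiset $\Delta_r$ has finite multiplicities and is reverse well-ordered of type exactly $\omega^{r-1}$. Its derived set is the set underlying $\Delta_{r-1}$.*

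The proofs do not use results of [BP].

## 2. Quoted results

Let $\hat Y$ be $Y$ with funnels attached, and let $\lambda_0(\hat Y)$ be the bottom of its Laplace spectrum.

**(Q1)** The entropy $h_Y$ is the critical exponent of $\pi_1Y$, and $N_Y(L)\sim e^{h_YL}/(2h_YL)$ [Gu, La].

**(Q2)** We have $\lambda_0(\hat Y)=h_Y(1-h_Y)$ if $h_Y\ge\frac12$, and $\lambda_0(\hat Y)=\frac14$ otherwise. For every $\lambda\le\lambda_0(\hat Y)$, the equation $\Delta\phi+\lambda\phi=0$ has a positive solution on $\hat Y$ [Su].

**(Q3)** A simple closed geodesic of length $\ell$ has an embedded collar $|\sinh t|<1/\sinh(\ell/2)$, with metric $dt^2+\cosh^2t\,dy^2$. Disjoint geodesics have disjoint collars. Put $\rho=\operatorname{arcsinh}1$, and call a simple closed geodesic *short* if its length is less than $2\rho$. The short geodesics of $\hat Y$ are disjoint, so there are at most $3|\chi(Y)|$ of them. Their collars have half-width greater than $\rho$ and contain all points of injectivity radius less than $\rho$ [Bus, Ch. 4].

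For $\Gamma$ as in Theorem D and $H\le\Gamma$, write $\delta(H)$ for the critical exponent and $\Lambda(H)$ for the limit set. Call $H$ *small* if it is finitely generated and $\delta(H)<m-1$.

**(Q4)** The small subgroups are exactly the convex cocompact subgroups of infinite index, including the trivial and cyclic ones. For $m=3$ this uses tameness [CG] and [Ca]. Their limit sets are proper subsets of $\partial\mathbb H^m$ and consist of conical points. Also, $\delta(H)>0$ if and only if $H$ is non-elementary.

**(Q5)** If $K\le H\le\Gamma$, with $K$ small and non-elementary and $\Lambda(K)\ne\Lambda(H)$, then $\delta(K)<\delta(H)$ [DOP]. In particular, $h_Y<h_{Y'}$ for subsurfaces $Y\subsetneq Y'$.

**(Q6)** Let $\mathcal A\subset X$ be a connected finite union of closed geodesics, other than a single simple one. There is a smallest subsurface $Y(\mathcal A)$ containing $\mathcal A$, and its boundary length is at most $2\ell(\mathcal A)$. It is obtained from a regular neighbourhood by adding complementary discs and straightening the boundary. A non-simple geodesic $\gamma$ is filling exactly when $Y(\gamma)=X$.

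## 3. Symmetrization

The first lemma is in the spirit of Adams and Morgan [AM].

**Lemma 1.** *Let $\Omega\subset\hat Y$ be a compact, possibly disconnected region with smooth boundary and area $A$. Then*
$$\ell(\partial\Omega)^2\ge(A-2\pi k)^2+b^2$$
*for an integer $0\le k\le|\chi(Y)|$ and a number $b\ge0$ with the following properties.*

*(a) If all closed geodesics of $Y$ have length at least $\varepsilon$, then $b\ge\varepsilon$ for odd $k$, and $b\ge2\varepsilon$ for even $k\ge2$.*

*(b) If $Y$ is a pair of pants and $k=1$, then $b\ge B$.*

*Proof.* Let $c$ be an essential component of $\partial\Omega$, and let $b_c$ be the length of its geodesic representative. Lift $c$ to the annular cover, which has metric $dt^2+\cosh^2t\,dy^2$. Apply Gauss–Bonnet and Stokes between $c$ and a distant circle $t=\text{const}$. This gives $\int_c\kappa=\pm\int_c\sinh t\,dy$, where $\kappa$ is the geodesic curvature. Therefore
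$$\ell(c)\ge\int_c\cosh t\,|dy|\ge\Big|\int_c(1,\sinh t)\,dy\Big|=\Big|\Big(b_c,\int_c\kappa\Big)\Big|.$$
A null-homotopic component $c$ bounds a disc $D_c$, and $\ell(c)\ge\operatorname{area}D_c$ by the isoperimetric inequality in $\mathbb H^2$. Put $b_c=0$ in this case.

Take the components of $\Omega$ that do not lie in discs, and add to each its complementary discs. This gives disjoint surfaces with essential boundary. Their total Euler characteristic is $-k$, with $0\le k\le|\chi(Y)|$. By Gauss–Bonnet,
$$A-2\pi k=\sum_ca_c,$$
where $a_c=\int_c\kappa$ for essential $c$, and $a_c=\pm\operatorname{area}D_c$ otherwise. Adding the vectors $(b_c,a_c)$ proves the inequality with $b=\sum b_c$.

The number of essential boundary curves is congruent to $k$ modulo 2, and is positive if $k>0$. This gives (a). In case (b), one of the surfaces is isotopic to $Y$. ∎

Call a function $v\not\equiv0$ on $[0,\infty)$ *admissible* if it is absolutely continuous, non-increasing and eventually zero. The next lemma is the Faber–Krahn argument.

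**Lemma 2.** *Let $I\ge0$ be continuous, and suppose $\ell(\partial\Omega)\ge I(\operatorname{area}\Omega)$ for all $\Omega$ as above. Then*
$$\lambda_0(\hat Y)\ge\inf_{v\ \rm admissible}\frac{\int I^2v'^2}{\int v^2}.$$

*Proof.* Exhaust $\hat Y$ by smooth compact domains, and let $u>0$ be the first Dirichlet eigenfunction of one of them. It is analytic in the interior and has no critical point on the boundary. So it has finitely many critical values, and its level sets have zero area.

Put $\mu(\tau)=\operatorname{area}\{u\ge\tau\}$. The inverse function $v$, extended by zero, is admissible, and $\int v^2=\int u^2$. The coarea formula and Cauchy–Schwarz give
$$\int|\nabla u|^2\ge\int\frac{\ell(\{u=\tau\})^2}{-\mu'(\tau)}\,d\tau\ge\int I^2v'^2.$$
The Dirichlet eigenvalues converge to $\lambda_0(\hat Y)$. ∎

For optimality we use the usual pinching test function (compare [Bur]).

**Lemma 3.** *Fix the topology of $Y$ and a system of disjoint simple closed geodesics $\gamma_j$ that includes $\partial Y$. Assign fixed values $u_P$, not all zero, to the compact complementary pieces $P$, and assign $0$ to the funnels. Let $J_j$ be the jump across $\gamma_j$. As $\max_j\ell(\gamma_j)\to0$,*
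$$1-h_Y\le(1+o(1))\,\frac{\sum_j\ell(\gamma_j)J_j^2}{\pi\sum_P\operatorname{area}(P)\,u_P^2}.$$

*Proof.* Around a geodesic of length $\ell$, use the collar $|\sinh t|\le\ell^{-1/2}$, which has area $2\sqrt\ell$. Interpolate across it affinely in $\arctan\sinh t$. The energy is $\ell J^2/(2\arctan\ell^{-1/2})$. This gives the stated bound for $\lambda_0$. Hence $\lambda_0\to0$, and $1-h_Y\sim\lambda_0$ by (Q2). ∎

## 4. The entropy bound in Theorem A

**Proposition 4.** *Let $P$ be a pair of pants with total boundary length $B$. Put*
$$T=\frac{2\pi}B,\qquad\eta=\frac1{2+2T\arctan T}<\frac12 .$$
*Then $\lambda_0(\hat P)\ge\eta(1-\eta)$. Moreover, $\eta^{-2}\le5+\pi^2T^2$.*

*Proof.* By Lemma 1, we may take $I(A)=\min\{A,\sqrt{(A-2\pi)^2+B^2}\}$ in Lemma 2. Put $\theta_0=2\arctan T$ and $A_0=2\pi+B\cot\theta_0$. For $A\le A_0$ we have $I=A$. For $A\ge A_0$, write $A=2\pi+B\cot\theta$ with $0<\theta\le\theta_0$; then $I=B/\sin\theta$.

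Define
$$\psi(A)=\begin{cases}\eta,&A\le A_0,\\[2pt] (1-2\eta)\dfrac{\sin\theta}{\theta}+\eta\cos\theta,&A\ge A_0.\end{cases}$$
This function is continuous, because $1-2\eta=\eta\,\theta_0\tan(\theta_0/2)$.

Let primes denote $d/dA$. For $A<A_0$ we have $(I\psi)'-\psi^2=\eta-\eta^2$. For $A>A_0$, put $S=\sin\theta/\theta$. Then $(I\psi)'=(1-2\eta)S^2+\eta$, so
$$(I\psi)'-\psi^2=\eta-\eta^2\cos^2\theta+2\eta(1-2\eta)S(S-\cos\theta)\ge\eta-\eta^2.$$
For admissible $v$, integration by parts now gives
$$\eta(1-\eta)\int v^2\le\int\big(-2I\psi vv'-\psi^2v^2\big)\le\int I^2v'^2.$$
This proves the first claim.

If $3T^2\le1$, then $\eta^{-2}\le(2+2T^2)^2\le4+\frac{28}3T^2\le4+\pi^2T^2$. If $3T^2\ge1$, write $\eta^{-1}=\pi T+\beta$. By Jensen's inequality,
$$\beta=2\int_0^1\frac{y^2\,dy}{T^2+y^2}\le\frac2{1+3T^2}.$$
So $\beta^2\le1$ and $2\pi T\beta\le2\pi/\sqrt3<4$. ∎

The next lemma is a hexagon-by-hexagon form of an inequality of Bavard [Ba].

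**Lemma 5.** *A bordered surface $Y$ of width $W$ satisfies $\sqrt3\sinh W>1$, that is, $e^{2W}>3$. Define $x>0$ by $\coth x=\sqrt3\sinh W$. Then $Y$ can be cut along disjoint orthogeodesics into $2|\chi(Y)|$ right-angled hexagons, each of which meets $\partial Y$ in total length at least $6x$.*

*Proof.* We use the Delaunay decomposition [Us]. The cut locus of $\partial Y$ is a finite graph and a spine of $Y$. The orthogeodesics dual to its edges cut $Y$ into right-angled polygons, one for each vertex. In the universal cover, the boundary sides of such a polygon lie on the boundary lines nearest to the corresponding vertex $p$.

Subdivide the polygons into hexagons, each of area $\pi$. The boundary sides of each hexagon lie on three lines $L_1,L_2,L_3$ at a common distance $r\le W$ from a point $p$. This point need not lie in the hexagon.

Let $q_i$ be the foot of the perpendicular from $p$ to $L_i$. For $\{i,j,k\}=\{1,2,3\}$, let $2\theta_k$ be the angle of the sector at $p$ between $q_i$ and $q_j$ that does not contain $q_k$. Thus $\theta_1+\theta_2+\theta_3=\pi$.

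Consider the point of $L_i$ at signed distance $y$ from $q_i$, measured into this sector. In the hyperboloid model, its distance $d$ to $L_j$ satisfies
$$\sinh d=\cosh r\,\big(\sinh r\,(1-\cos2\theta_k)\cosh y-\sin2\theta_k\sinh y\big).$$
The common perpendicular of $L_i$ and $L_j$ therefore starts at $y=x_k$, where
$$\tanh x_k=\frac{\cot\theta_k}{\sinh r}.\tag{1}$$
In particular, $|\cot\theta_k|<\sinh r$. The side on $L_k$ has length $x_i+x_j$, which is positive because $\cot\theta_i+\cot\theta_j>0$. By (1),
$$\coth(x_i+x_j)=\frac{\cosh^2r\,\sin\theta_i\sin\theta_j+\cos(\theta_i+\theta_j)}{\sinh r\,\sin(\theta_i+\theta_j)}.$$

So replacing two angles by their mean does not increase $x_1+x_2+x_3$. It also keeps the angles in the interval $|\cot\theta|<\sinh r$. Repeatedly averaging the largest and smallest angles gives a sequence converging to $(\frac\pi3,\frac\pi3,\frac\pi3)$. Hence $\sqrt3\sinh r>1$, and
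$$2(x_1+x_2+x_3)\ge6\operatorname{arccoth}(\sqrt3\sinh r)\ge6x.\qquad∎$$

**Proof that $h_Y<\sigma(W)$.** We use Neumann bracketing, as in [PS]. Extend the orthogeodesics of Lemma 5 through the funnels. They cut $\hat Y$ into regions $\hat Q$, one for each hexagon $Q$. The double of $\hat Q$ is $\hat P_Q$, where $P_Q$ is a pair of pants of boundary length at least $12x$.

Given $u\in C_c^\infty(\hat Y)$, extend $u|_{\hat Q}$ evenly to $\hat P_Q$. This shows
$$\int_{\hat Q}|\nabla u|^2\ge\lambda_0(\hat P_Q)\int_{\hat Q}u^2.$$
Summing over $Q$ gives $\lambda_0(\hat Y)\ge\min_Q\lambda_0(\hat P_Q)$. By Proposition 4 and (Q2), $h_Y\le1-\eta$ for some $\eta>0$ with
$$\eta^{-2}\le5+\frac{\pi^4}{36x^2}.$$

We have $\sinh^{-2}x=\sum_{n\in\mathbb Z}(x+i\pi n)^{-2}\ge x^{-2}-\frac13$. Together with $e^{-2W}<\frac13$, this gives
$$x^{-2}\le\coth^2x-\tfrac23=3\sinh^2W-\tfrac23\le\tfrac34e^{2W}-\tfrac{23}{12}.$$
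Since $23\pi^4/432>5$, we obtain $\eta^{-2}<\frac{\pi^4}{48}e^{2W}$, as required. ∎

**Optimality.** Fix a topological type and an ideal triangulation of it. Replace each triangle by the right-angled hexagon whose three boundary sides have length $2x$, and let $x\to0$.

By (1), the centre of this hexagon is at distance $r$ from its boundary sides, where $\sqrt3\sinh r=\coth x$. The hexagon consists of six congruent Lambert quadrilaterals, each within distance $r$ of its boundary side. So $W\le r$, and $e^r\sim2/(\sqrt3x)$.

The surface has $B=12|\chi|x$ and area $2\pi|\chi|$. Lemma 3, with value $1$ on $Y$, gives $1-h_Y\le(1+o(1))\,6x/\pi^2$. Hence $(1-h_Y)e^W\le(1+o(1))\,4\sqrt3/\pi^2$. ∎

## 5. Proof of Theorem B(1)

Let $Y\subsetneq X$ be a subsurface, and put $n=2g-2\ge|\chi(Y)|$. Set $\ell_0=0$, set $\ell_k=\varepsilon$ for odd $k$, and set $\ell_k=2\varepsilon$ for even $k\ge2$. By Lemma 1, we may take
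$$I(A)^2=\min_{0\le k\le n}\big((A-2\pi k)^2+\ell_k^2\big)$$
in Lemma 2. The set on which the $k$-th term is minimal is an interval, because the differences of the terms are affine. This interval contains $2\pi k$, because $\ell_k<2\pi$.

Let $v$ be admissible and put $F(A)=\int_0^Av$. Norms below are in $L^2(0,\infty)$. On the $k$-th interval, write
$$F=F(2\pi k)+\big(F-F(2\pi k)\big).$$
On this interval $\int I^{-2}\le\pi/\ell_k$ for $k\ge1$, and $I\ge|A-2\pi k|$. Use Minkowski's inequality, and then Hardy's inequality on each side of each point $2\pi k$. This gives
$$\|F/I\|\le\Big(\sum_{k=1}^n\frac\pi{\ell_k}F(2\pi k)^2\Big)^{1/2}+2\|v\|.\tag{2}$$

Put $\vartheta=\pi/(4g-2)$. The discrete Wirtinger inequality [FTT] says that, if $z_0=0$, then
$$4\sin^2\vartheta\sum_{j=1}^{g-1}z_j^2\le\sum_{j=1}^{g-1}(z_j-z_{j-1})^2.$$
For $z_j=F(4\pi j)$, the right side is at most $4\pi\|v\|^2$. As $F$ is non-decreasing, the sum in (2) is at most
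$$\frac{3\pi}{2\varepsilon}\sum_{j=1}^{g-1}z_j^2\le\frac6\varepsilon\Big(\frac{\pi}{2\sin\vartheta}\Big)^2\|v\|^2.$$

The function $1/\sin\vartheta-1/\vartheta$ is increasing and $\vartheta\le\pi/6$. So $\pi/(2\sin\vartheta)\le2g-(4-\pi)$. Since $\sqrt6\,(4-\pi)>2$ and $\varepsilon\le1$, inequality (2) gives
$$\|F/I\|\le2g\sqrt{6/\varepsilon}\,\|v\|.$$
Finally, $\|v\|^2=-\int Fv'\le\|F/I\|\,\|Iv'\|$. By Lemma 2, $\lambda_0(\hat Y)\ge\varepsilon/(24g^2)$.

Let $s_0>\frac12$ solve $s_0(1-s_0)=\varepsilon/(24g^2)$. By (Q2),
$$h_*(X)\le s_0<1-\frac{\varepsilon}{24g^2}.\tag{3}$$

**Optimality.** Take pairs of pants $P_1,\dots,P_n$ with all cuffs of length $\varepsilon$. Glue two cuffs of $P_1$ together. Glue $P_k$ to $P_{k+1}$ along one cuff for odd $k$, and along two cuffs for even $k$. Glue the last two cuffs of $P_n$ together, forming a geodesic $\alpha$. For small $\varepsilon$, the resulting surface $X$ has systole $\varepsilon$.

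Put $y_k=\sum_{j=1}^{k-1}\varepsilon/\ell_j$ and $R=y_{n+1}=\frac32(g-1)$. Apply Lemma 3 to $X\setminus\alpha$, with value $u_k=\cos(\pi y_k/2R)$ on $P_k$. Note that $u_{n+1}=0$. By Cauchy–Schwarz,
$$\sum_{k=1}^n\ell_k(u_k-u_{k+1})^2\le\varepsilon\int_0^R\Big(\frac{d}{dy}\cos\frac{\pi y}{2R}\Big)^2dy=\frac{\pi^2\varepsilon}{12(g-1)}.$$
Therefore
$$\limsup_{\varepsilon\to0}\frac{1-h_*(X)}\varepsilon\le\frac1{24(g-1)\sum_ku_k^2}.$$
Since $y_k=\frac34k+O(1)$, we have $\sum u_k^2\sim g$ as $g\to\infty$. ∎

## 6. Counting geodesics

**Proposition 6.** *Let $Y$ be a bordered surface, and let $\frac12<s\le1$ with $s\ge h_Y$. For all $L\ge0$,*
$$N_Y(L)\le\frac{17\cdot34^s}{s-\frac12}\,|\chi(Y)|\,e^{sL}.$$

*Proof.* Let $\tilde Y\subset\mathbb H^2$ be the universal cover of $Y$. A *good disc* is an embedded open disc of radius $\rho/2$ contained in $Y$. Its area is $a=2\pi(\cosh\frac\rho2-1)>0.62$.

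*Step 1: every primitive closed geodesic $\gamma$ that is not short meets the closure of a good disc.* Let $S_1\subset\gamma$ be the set of points where the injectivity radius of $\hat Y$ is at least $\rho$. Let $S_2\subset\gamma$ be the set of points with a lift lying in a closed disc of radius $\rho/2$ contained in $\tilde Y$. Both sets are closed.

By (Q3), $S_1\ne\emptyset$, because $\gamma$ does not lie in the collar of a short geodesic. A lift of $\gamma$ and a third limit point span an ideal triangle in $\tilde Y$. Its incircle touches the lift and has radius $\frac12\log3>\rho/2$. So $S_2\ne\emptyset$.

A point of $\gamma\setminus S_1$ lies in a half-collar of width greater than $\rho$ contained in $Y$, so it belongs to $S_2$. Since $\gamma$ is connected, $S_1\cap S_2\neq\emptyset$. At a point of this intersection the disc embeds.

*Step 2: an operator bound.* Let $\mathcal K$ be the operator on $L^2(\hat Y)$ that integrates the lift of a function over balls of radius $R$ in $\mathbb H^2$. By (Q2), there is a positive function $\phi$ on $\hat Y$ with $\Delta\phi+s(1-s)\phi=0$. The mean value property gives $\mathcal K\phi=M\phi$, where $M$ is the integral of $y^s$ over the ball $B(i,R)$ in the upper half-plane.

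The kernel of $\mathcal K$ is symmetric and nonnegative, so Schur's test gives $\|\mathcal K\|\le M$. On $B(i,R)$ we have $y\le e^R$ and $x^2\le ye^R$. Hence
$$\|\mathcal K\|\le\int_0^{e^R}2\sqrt{ye^R}\,y^{s-2}\,dy=\frac{2e^{sR}}{s-\frac12}.$$

*Step 3: the count.* Choose a maximal family of disjoint good discs $D_j$, with lifted centres $q_j$. It has at most $2\pi|\chi|/a$ members. By Step 1 and maximality, each non-short primitive geodesic passes within $3\rho/2$ of a centre. If its length is at most $L$, it gives two elements $f^{\pm1}\in\pi_1Y$ with $d(q_j,fq_j)\le L+3\rho$. Different geodesics give different pairs.

Take $R=L+4\rho$. Each such element contributes $a^2$ to $\langle\mathcal K1_{D_j},1_{D_j}\rangle$, and this inner product is at most $a\|\mathcal K\|$. Adding the short geodesics,
$$N_Y(L)\le3|\chi|+\frac{2\pi}{a^2}\,\frac{e^{4\rho s}}{s-\frac12}\,|\chi|\,e^{sL}.$$
Finally, $2\pi/a^2<16.4$, $e^{4\rho}<34$, and $0.6\cdot34^s/(s-\frac12)>3$. ∎

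**End of the proof of Theorem A.** Take $s=\sigma(W)$. Since $e^{2W}>3$, we have $s>1-4/\pi^2>0.594$. The function $17\cdot34^s/(s-\frac12)$ is convex, and it is below $1500$ at $s=0.594$ and at $s=1$. ∎

## 7. Subgroups of bounded rank

Fix $o\in\mathbb H=\mathbb H^m$. Write $|y|=d(o,y)$ for points and $|f|=d(o,fo)$ for $f\in\Gamma$.

Let $G$ be a finite connected graph with a base vertex. Attach a subgroup $K_v\le\Gamma$ to each vertex, and an element $g_e\in\Gamma$ to each oriented edge, with $g_{\bar e}=g_e^{-1}$. These data define a subgroup of $\Gamma$, consisting of the products
$$k_0\,g_{e_1}k_1\cdots g_{e_n}k_n.\tag{4}$$
Here $e_1\cdots e_n$ is a loop at the base vertex, and $k_j$ lies in the group of the vertex reached after $j$ edges. Every element has a *reduced* expression, in which $k_j\ne1$ whenever $e_{j+1}=\bar e_j$.

The next lemma is a group-theoretic counterpart of the geometric-series argument in [BP].

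**Lemma 7.** *Fix $G$ and small groups $K_v$. Let $H_i$ be defined by elements $g_e=g_{e,i}$ such that $g_{e,i}o\to\xi_e\in\partial\mathbb H$ for every oriented edge. Suppose that, for each $v$, the points $\xi_e$ with $e$ starting at $v$ lie outside $\Lambda(K_v)$ and in distinct $K_v$-orbits. Then $\delta(H_i)\to\max_v\delta(K_v)$.*

*Proof.* Each $K_v$ is conjugate into $H_i$, so only the upper bound needs proof.

The group $K_v$ acts freely and properly discontinuously on $\overline{\mathbb H}\setminus\Lambda(K_v)$. Choose compact neighbourhoods $U_e$ of the $\xi_e$ in this set, so that the sets $kU_e$ and $\{ko\}$ are pairwise disjoint. Here $k\in K_v$ and $e$ starts at $v$. Call these sets the *tiles at $v$*.

Each tile is disjoint from the closure of the union of the other tiles at $v$. Gromov products between two disjoint compact subsets of $\overline{\mathbb H}$ are bounded. So there is a constant $C$ such that
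$$d(y,z)\ge|y|+|z|-C\tag{5}$$
whenever $y\in U_e\cap\mathbb H$ and $z\in\mathbb H$ lies in another tile at the initial vertex of $e$.

By the convergence property of isometries of $\mathbb H$, for large $i$ each $g_e$ maps the complement of $U_{\bar e}$ into $U_e$. In particular, $g_eo\in U_e$.

Given a reduced expression (4), put $y_{n+1}=o$ and $y_j=g_{e_j}k_jy_{j+1}$. By descending induction, $k_jy_{j+1}$ lies in a tile other than $U_{\bar e_j}$ at the terminal vertex of $e_j$, and hence $y_j\in U_{e_j}$. By (5),
$$|y_j|=d(g_{\bar e_j}o,\,k_jy_{j+1})\ge|g_{e_j}|+|k_jy_{j+1}|-C,$$
$$|k_{j-1}y_j|=d(y_j,\,k_{j-1}^{-1}o)\ge|k_{j-1}|+|y_j|-C.$$
So the element (4) moves $o$ by at least $\sum|k_j|+n(R_i-2C)$, where $R_i=\min_e|g_{e,i}|\to\infty$.

Fix $s>\max\delta(K_v)$. Put $Z=\max_v\sum_{k\in K_v}e^{-s|k|}<\infty$, and let $E$ be the number of oriented edges. Then
$$\sum_{f\in H_i}e^{-s|f|}\le Z\sum_{n\ge0}\big(EZe^{-s(R_i-2C)}\big)^n.$$
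This is finite for large $i$, so $\delta(H_i)\le s$. ∎

**Proposition 8.** *Let $H_i$ be pairwise non-conjugate, non-elementary small subgroups of rank at most $r$. After passing to a subsequence and conjugating, there is a subgroup $K$ of rank at most $r-1$ such that*
$$K\le H_i,\qquad\delta(K)<\delta(H_i),\qquad\delta(H_i)\to\delta(K).$$

*Proof.* We use nearly minimal carrier graphs, following ideas of Souto [So] and Kapovich–Weidmann [KW]. A *carrier* of $H$ is a piecewise geodesic map to $\Gamma\backslash\mathbb H$ from a finite connected graph of first Betti number at most $r$, whose image on $\pi_1$ is conjugate to $H$.

Choose carriers of the $H_i$ whose lengths are within $1$ of the infimum. Delete leaves and erase vertices of valence two. The graphs then have at most $3r-3$ edges. Pass to a subsequence in which the graph is fixed, and each edge either has bounded length or has length tending to infinity. Call edges of the second kind *long*.

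Collapse a maximal forest of bounded edges by a homotopy, move all vertices to the image of $o$, and straighten the edges. Since $\Gamma\backslash\mathbb H$ is compact, lengths change by bounded amounts. The new carriers are therefore within a constant $c$ of the infimum.

Each oriented edge now has a label $g_e\in\Gamma$ and has length $|g_e|$. All bounded edges are loops. Pass to a subsequence in which the labels of the bounded loops are constant, and $g_eo\to\xi_e\in\partial\mathbb H$ for every oriented long edge.

Let $K_v$ be generated by the bounded loops at $v$. It is conjugate into $H_i$, so it is small. If there were $r$ bounded loops at $v$, all other edges would form a tree, and every $H_i$ would be conjugate to $K_v$. So $K_v$ has rank at most $r-1$.

We check the hypotheses of Lemma 7 for the graph of long edges. Let $e\ne e'$ be oriented long edges starting at $v$.

*First, $\xi_e\notin\Lambda(K_v)$.* For $k\in K_v$, replacing $g_e$ by $k^{-1}g_e$ gives another carrier. Hence $d(ko,g_eo)\ge|g_e|-c$. Suppose $\xi_e\in\Lambda(K_v)$. By (Q4), there are points $ko$, with $|k|$ arbitrarily large, within a fixed distance $R$ of the ray $[o,\xi_e)$. For each such $k$,
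$$\limsup_i\big(d(ko,g_eo)-|g_e|\big)\le2R-|k|.$$
This is a contradiction when $|k|>2R+c$.

*Second, $\xi_e\ne k\xi_{e'}$ for all $k\in K_v$.* Suppose $\xi_e=k\xi_{e'}$, and replace $g_{e'}$ by $kg_{e'}$. This adds at most $|k|$ to the length. It does not change $\xi_e$, even if $e$ is the reverse of $e'$. The two edges now leave $v$ at an angle tending to zero.

Fix $t>c+|k|+1$. For large $i$, both edges are longer than $2t$, and their lifts from $o$ are within distance $1$ at time $t$. Fold their initial segments of length $t$ together, inserting a segment of length at most $1$ into $e'$. The result is a carrier of $H_i$ that is shorter by at least $t-1>c+|k|$. This is a contradiction.

By Lemma 7, $\delta(H_i)\to\delta(K)$, where $K$ is a vertex group of maximal exponent. Conjugate each $H_i$ so that it contains $K$.

If $\delta(H_i)=\delta(K)$, then $K$ is non-elementary, and $\Lambda(H_i)=\Lambda(K)$ by (Q5). So $H_i$ lies between $K$ and the stabilizer of $\Lambda(K)$ in $\Gamma$. This stabilizer contains $K$ with finite index, because $K$ acts cocompactly on the convex hull of $\Lambda(K)$. Hence equality holds for only finitely many $i$, which we discard. ∎

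**Lemma 9.** *Let $E$ be a bounded, relatively closed, reverse well-ordered subset of $(0,\infty)$. Suppose that $E^{(n-1)}$ is infinite and $E^{(n)}$ is empty. Then $E$ has decreasing order type $\omega^n$, also when its points are given finite multiplicities.*

*Proof.* Let $\alpha$ be the order type. The set $E\cup\{0\}$ is compact, so it is homeomorphic to the ordinal interval $[0,\alpha]$, with the point $0$ corresponding to $\alpha$. Its $n$-th derived set in $\mathbb R$ is $\{0\}$. The $n$-th derived set of $[0,\alpha]$ consists of the nonzero multiples of $\omega^n$ in that interval. So $\alpha=\omega^n$. Repeating each element of a limit ordinal finitely many times does not change its type. ∎

**Proof of Theorem D.** By Proposition 8, no infinite sequence of distinct conjugacy classes has non-decreasing exponents. So $\Delta_r$ is reverse well-ordered with finite multiplicities. The proposition also gives $\Delta_r'\subset\Delta_{r-1}$.

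Conversely, let $K\ne1$ be small of rank at most $r-1$. Choose a nonempty open subset of $\partial\mathbb H\setminus\Lambda(K)$ that is disjoint from its other $K$-translates. Pairs of fixed points of elements of $\Gamma$ are dense in $\partial\mathbb H\times\partial\mathbb H$. So some $f\in\Gamma\setminus\{1\}$ has both fixed points in this set.

Put $H_i=\langle K,f^i\rangle$. Lemma 7, with one vertex and one loop, gives $\delta(H_i)\to\delta(K)$. Thus $H_i$ is small for large $i$. Also $\delta(H_i)>\delta(K)$, by (Q5) if $K$ is non-elementary and by (Q4) if $K$ is cyclic.

Taking $K$ non-elementary shows that $\Delta_r'=\Delta_{r-1}$ as sets. Taking $K$ cyclic shows that $\Delta_2$ has infinitely many values. Since $\Delta_1=\emptyset$, Lemma 9 applies with $n=r-1$. ∎

## 8. Proof of Theorem C

Distinct proper subsurfaces of $X$ give non-conjugate small subgroups of $\pi_1X$, of rank at most $2g-1$. By Theorem D, $\mathcal E(X)$ is reverse well-ordered with finite multiplicities.

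**Lemma 10.** *Let $Y_i$ be distinct proper subsurfaces with $h_{Y_i}\to h>0$. After passing to a subsequence, there is a subsurface $Y_\infty$, contained in every $Y_i$, with $h_{Y_\infty}=h$.*

*Proof.* Take $K$ from Proposition 8, so that $\delta(K)=h$. Let $Y_K$ be its convex core. The non-peripheral closed geodesics of $Y_K$ project into every $Y_i$. Any two of them are crossed by a third. So the union of their projections is an increasing union of sets $\mathcal A_j$ as in (Q6).

The subsurfaces $Y(\mathcal A_j)$ increase, and hence stabilize at a subsurface $Y_\infty$ contained in every $Y_i$. The local isometry $Y_K\to X$ has fibres of bounded size, so $N_{Y_K}(L)\le C\,N_{Y_\infty}(L)+C$ for some constant $C$. Thus $h\le h_{Y_\infty}\le h_{Y_i}\to h$. ∎

Put $E_k=\{h_Y:\operatorname{dep}Y\ge k\}$. We show that $E_k'=E_{k+1}$.

**The inclusion $E_k'\subset E_{k+1}$.** Let $Y_i$ be distinct subsurfaces of depth at least $k$, with $h_{Y_i}\to h>0$. Let $Y=Y_\infty$ be given by Lemma 10. Every component of $X\setminus\overline{Y_i}$ lies in a component $Z$ of $X\setminus\overline Y$. We compare the contributions of $Z$ to the two depths.

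- If $Y_i$ misses $Z$, both contributions are $c(Z)$.
- If $Z$ is a pair of pants, both are $0$.
- Suppose $Y_i$ meets $Z$, and $Z$ is not a pair of pants, so that $c(Z)\ge1$. By area, the components of $Z\setminus\overline{Y_i}$ have total $|\chi|$ at most $|\chi(Z)|-1$. They are planar if $Z$ is planar. So they contribute at most $c(Z)-1$.

If the third case occurs for no $Z$, then $\partial Y_i\subset\partial Y$, because an open pair of pants contains no simple closed geodesic. This holds for only finitely many $i$. For all other $i$, we get $\operatorname{dep}Y\ge\operatorname{dep}Y_i+1\ge k+1$.

**The inclusion $E_{k+1}\subset E_k'$.** Let $\operatorname{dep}Y\ge k+1$, and choose a component $Z$ of $X\setminus\overline Y$ with $c(Z)\ge1$. Choose a pair of pants $P\subset Z$ as follows.

- If $Z$ has at least two boundary curves, let $P$ have two cuffs on $\partial Z$. Then $Z\setminus\overline P$ is connected and has the same genus as $Z$.
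- If $Z$ has one boundary curve, let $P$ have one cuff on $\partial Z$ and its other cuffs non-separating in $Z$. Then $Z\setminus\overline P$ is empty if $Z$ has genus one. Otherwise it is connected of positive genus.

In both cases, $Y'=Y\cup P\cup(\partial P\cap\partial Z)$ is a subsurface of depth $\operatorname{dep}Y-1$. It has a boundary curve $\beta$ lying inside $Z$.

Let $\varphi$ be a mapping class supported on $Z$ and pseudo-Anosov there. Let $Y_i$ and $\beta_i$ be the geodesic representatives of $\varphi^i(Y')$ and $\varphi^i(\beta)$. Then $Y\subsetneq Y_i$ and $\operatorname{dep}Y_i\ge k$. The $\beta_i$ are distinct, so after passing to a subsequence the $Y_i$ are distinct and $h_{Y_i}\to h\ge h_Y$.

Every Hausdorff limit of the $\beta_i$ contains the attracting lamination of $\varphi$, which fills $Z$ [CB]. A closed geodesic that meets $Z$ crosses this lamination transversally. It therefore crosses $\beta_i$ for all large $i$. Hence a closed geodesic contained in infinitely many $Y_i$ lies in $Y$ or is a component of $\partial Y$.

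Applying this to the geodesics of the subsurface $Y_\infty$ of Lemma 10 gives $h=h_{Y_\infty}\le h_Y$. So $h_{Y_i}\to h_Y$. By (Q5), $h_{Y_i}>h_Y$, and thus $h_Y\in E_k'$.

**The order type.** We have shown that $E_0^{(k)}=E_k$. Every subsurface has $|\chi|\ge1$, so its depth is at most $2g-3$. Thus $E_{2g-2}=\emptyset$. Each of the infinitely many one-holed tori in $X$ has depth $2g-3$. Multiplicities are finite, so $E_{2g-3}$ is infinite. Lemma 9 gives the order type $\omega^{2g-2}$. ∎

## 9. Proof of Theorem B(2) and B(3)

The number of simple closed geodesics of length at most $2L$ is bounded by a polynomial in $L$ [BS]. By Mumford compactness, the polynomial can be chosen to depend only on $g$ and $\varepsilon$. The same then holds for the number of subsurfaces of boundary length at most $2L$.

Now use (Q6) and Proposition 6. For $\frac12<s\le1$, consider the primitive closed geodesics $\gamma$ of length at most $L$ that are simple or satisfy $h_{Y(\gamma)}\le s<1$. Their number is at most
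$$p(L)\,e^{sL},\tag{6}$$
where the polynomial $p$ depends only on $g$, $\varepsilon$ and $s$. Taking $s=s_0$ and using the strict inequality in (3) proves B(2).

For B(3), we first show that $h_*>\frac12$ (compare [LS]). By area, a systole of $X$ has length at most $2\log(4g-2)<2\pi(g-1)$. Let $Y$ be a component of its complement of largest area. Whether or not the systole separates, $Y$ satisfies $B<\operatorname{area}Y$.

For $\tau>\frac12$, let $u=1$ on $Y$, and let $u=e^{-\tau t}$ at distance $t$ from $Y$ in the funnels. Then
$$\int_{\hat Y}\Big(|\nabla u|^2-\frac14u^2\Big)=\frac{\tau B}2-\frac{\operatorname{area}Y}4.$$
This is negative for $\tau$ close to $\frac12$. So $\lambda_0(\hat Y)<\frac14$, and $h_Y>\frac12$ by (Q2).

By Theorem C, $h_*$ is attained by finitely many subsurfaces $Y_1,\dots,Y_{m_*}$, and there is a largest entropy $h_{**}<h_*$. Choose $s$ with $\max\{h_{**},\frac12\}<s<h_*$.

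Every non-filling geodesic not counted in (6) has $Y(\gamma)=Y_j$ for exactly one $j$. Conversely, by (Q5), every closed geodesic of $Y_j$ either has $Y(\gamma)=Y_j$ or is counted in (6). Therefore
$$N_X^{\rm nf}(L)=\sum_{j=1}^{m_*}N_{Y_j}(L)+O\big(p(L)e^{sL}\big),$$
and (Q1) completes the proof. ∎
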